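# Double 2d configurations on extremal surfaces: classification and exact count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brosowsky, Page, Ryan and Smith conjectured that every double $2d$ on a smooth extremal surface of degree $d$ is a union of two quadric configurations. They also showed that there are asymptotically at least $d^{14}/16$ double $2d$'s. We prove that the conjecture holds if and only if $d\notin\{5,6,8\}$. We classify all double $2d$'s on these surfaces and count them exactly in every degree. Their number is asymptotic to $d^{16}/16$.

## 1. Introduction

Let $q$ be a prime power and $d=q+1$. Let $X\subset\mathbb P^3$ be the smooth extremal surface of degree $d$ over an algebraically closed field containing $\mathbb F_q$. It is projectively equivalent to the Fermat surface of degree $d$. Its projective automorphism group has order
$$g=q^6(q^2-1)(q^3+1)(q^4-1).$$

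Following [1], a *double $2d$* is an unordered pair $\{A,B\}$ of sets of $2d$ pairwise skew lines, such that each line of either set meets exactly $d+2$ lines of the other. For $d=3$ this is Schläfli's double six. A *quadric configuration* consists of two sets of $d$ skew lines, each line of one set meeting every line of the other. We call a double $2d$ *split* if it is a union of two quadric configurations.

**Previous results.** Brosowsky, Page, Ryan and Smith [1] conjectured that every double $2d$ on $X$ is split (Conjecture 6.0.3). They proved this for $d<5$ and $d>10$ (Theorem 6.0.4), and reported a computer verification for $d=5$. For $q\ge4$ they showed that $X$ contains at least
$$\tfrac1{16}\,q^7(q-1)^2(q^2+1)(q^3+1)$$
double $2d$'s (Corollary 6.3.2). The later papers [2, 3] use quadric configurations for other purposes. I know of no further progress on the conjecture or on the count.

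**New results.**

**Theorem A.** *If $d\ge3$ and $d\notin\{5,6,8\}$, then every double $2d$ in $\mathbb P^3$, over any field, is split. For each $d\in\{5,6,8\}$, the extremal surface of degree $d$ contains nonsplit double $2d$'s.*

The first assertion does not assume that the lines lie on a surface of degree $d$. The case $d=5$ contradicts the computer check reported in [1], so Section 2 gives twenty explicit lines that can be checked directly.

Put
$$S(q)=\tfrac1{16}\,q^6(q-1)^2(q^2+1)(q^3+1)\,m(q),\qquad
m(q)=\begin{cases}q^3-q^2-q,&q\text{ even},\\ q^3-q^2-2q-1,&q\text{ odd}.\end{cases}$$

**Theorem B.** *For $q\ge8$, the surface $X$ contains exactly $S(q)$ double $2d$'s. For smaller $q$ the numbers are as follows.*

| $q$ | $d$ | split | nonsplit |
|---|---|---|---|
| 2 | 3 | $36$ (classical) | $0$ |
| 3 | 4 | $527\,310$ | $0$ |
| 4 | 5 | $S(4)=112\,020\,480$ | $g/6=169\,728\,000$ |
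| 5 | 6 | $S(5)=4\,555\,687\,500$ | $5g/64=2\,303\,437\,500$ |
| 7 | 8 | $S(7)=1\,270\,291\,547\,700$ | $g/384=12\,141\,376\,800$ |

The lower bound of [1] is $S(q)$ with the cubic $m(q)$ replaced by $q$. Our proofs give normal forms for all the configurations and use no computer calculation.

The nonsplit double sixteens are characteristic 7 instances of the classical 32-line configuration of Traynard, studied by Barth and Nieto [4] (see also [5, §6]). That configuration itself is not new.

The *skewness graph* of $\{A,B\}$ joins $a\in A$ to $b\in B$ when they are skew. It is disconnected if the double is split. We use this to recognize nonsplit examples.

## 2. An explicit nonsplit double ten

Let $\mathbb F_4=\{0,1,\omega,\omega^2\}$ and $\operatorname{tr}s=s+s^2$. Choose $\zeta\in\mathbb F_{16}$ with $\zeta^2+\zeta=\omega$. Then $\zeta^4=\zeta+1$, and $(n+m\zeta)^5=n^2+nm+\omega m^2$ for $n,m\in\mathbb F_4$.

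For $a,c,t\in\mathbb F_4$ and $\beta\in\mathbb F_{16}$, the extremal quintic
$$x_0^4x_3+x_0x_3^4+x_1^4x_2+x_1x_2^4=0$$
contains the lines
$$L(a,\beta,c):\ x_3=ax_0+\beta x_1,\ \ x_2=\beta^4x_0+cx_1,\qquad\quad M_t:\ x_0=tx_1,\ \ x_2=tx_3 .$$
The lines $L(a,\beta,c)$ and $L(a',\beta',c')$ meet exactly when $(a+a')(c+c')+(\beta+\beta')^5=0$. The lines $L(a,\beta,c)$ and $M_t$ meet exactly when $at^2+(\beta+\beta^4)t+c=0$.

Write $L_s=L(0,s,0)$ and $R(y,c,e)=L(y^2,\,y(c+\zeta),\,c+e)$. With $s,t\in\mathbb F_4$, $y\in\mathbb F_4^*$ and $c\in\mathbb F_2$, put
$$A=\{L_s\}\cup\{R(y,c,0)\},\qquad B=\{M_t\}\cup\{R(y,c,\omega)\}.$$
The $L_s$ are pairwise skew, as are the $M_t$, and each $L_s$ meets each $M_t$. The other incidence conditions are:

| pair | the lines meet if and only if |
|---|---|
| $L_s,\ R(y,c,e)$ | $\operatorname{tr}(s/y)+c+e+\omega=0$ |
| $M_t,\ R(y,c,e)$ | $\operatorname{tr}(yt)+c+e=0$ |
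| $R(y,c,e),\ R(y',c',e')$ | $(c+c')(y^2+yy'+y'^2)+(y+y')^2(e+e'+\omega)=0$ |

Since $y^2+yy'+y'^2=0$ for $y\neq y'$, both $A$ and $B$ consist of skew lines. Each $L_s$ or $M_t$ meets $4+3$ lines of the other set, and each $R$ meets $2+5$. So this is a double ten.

Any two lines $L_s,L_{s'}$ are skew to a common line $R(s+s',c,\omega)$. Each $R(y,c,\omega)$ is skew to some $L_s$ and to $R(y,c+1,0)$. Each $M_t$ is skew to some $R(y,c,0)$. Thus the skewness graph is connected, and the double ten is nonsplit.

## 3. Double 2d's over an arbitrary field

Let $V$ be a six-dimensional vector space with a quadratic form $Q$ whose polar form $\langle\ ,\ \rangle$ is nondegenerate. A *point* is a one-dimensional subspace on which $Q$ vanishes. Distinct points are *adjacent*, or *neighbours*, if they are orthogonal. Two nonadjacent points span a subspace containing no other point. Hence three pairwise nonadjacent points are linearly independent.

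A double $2d$ in $V$ is defined as before, with "adjacent" in place of "meeting". By the Klein correspondence, this includes double $2d$'s of lines in $\mathbb P^3$. All statements below also hold with $A$ and $B$ exchanged. We assume $d\ge3$.

The first lemma sharpens the counting argument of [1, Lemma 6.4.1].

**Lemma 3.1.** *Let $\pi\subset V$ have dimension three. Put $s=|A\cap\pi|$ and $t=|B\cap\pi^\perp|$, and suppose $s,t\ge3$ and $\max(s,t)\ge4$. Then $s=t\in\{4,d\}$, and each point of $A$ outside $\pi$ has exactly two neighbours in $B\cap\pi^\perp$. If $s=t=d$, the double is split.*

*Proof.* Since $s\le d+2<2d$, some point of $A$ lies outside $\pi$. Each such point has at most two neighbours in $B\cap\pi^\perp$, because any three span $\pi^\perp$. Thus $d+2\le 2+(2d-t)$, so $t\le d$.

By symmetry assume $s\le t$. Counting adjacencies between $B\cap\pi^\perp$ and $A\setminus\pi$ gives $t(d+2-s)\le2(2d-s)$. Therefore
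$$2(d-2)\ \ge\ (t-2)(d+2-s)\ \ge\ (t-2)(d+2-t)=2(d-2)+(t-4)(d-t).$$
As $4\le t\le d$, equality holds throughout, which proves the first two claims. If $t=d$, every point of $A\setminus\pi$ is adjacent to all $d$ points of $B\setminus\pi^\perp$, so the double is split. ∎

In a nonsplit double, call a pair $(A\cap\pi,B\cap\pi^\perp)$ with $s=t=4$ a *block*. For nonsplit doubles, Lemma 3.1 gives the following.

- Three points of $A$ have at most four common neighbours in $B$. If they have four, they lie in a unique block.
- Each point of the double outside a block has exactly two neighbours in the block.
- Deleting a block leaves a double $2(d-2)$. It is nonsplit if $d-2\ge5$, by the first property.

Let $k(a,a')$ be the number of common neighbours in $B$ of $a,a'\in A$. For fixed $a$,
$$\sum_{a'\ne a}k(a,a')=(d+2)(d+1).\tag{1}$$

**Lemma 3.2.** *In a nonsplit double, $k(a,a')\le6$. If equality holds, then $C_0=\{a,a'\}$ lies in exactly three blocks, and there are disjoint pairs $C_0,\dots,C_3\subset A$ and $P_0,\dots,P_3\subset B$ such that:*

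1. *$(C_i\cup C_j,P_k\cup P_l)$ is a block whenever $\{i,j,k,l\}=\{0,1,2,3\}$;*
2. *there are no adjacencies between $C_i$ and $P_i$;*
3. *each remaining point of $A$ has exactly one neighbour in each $P_i$, and each remaining point of $B$ has exactly one in each $C_i$.*

*Proof.* Let $T\subset B$ be any set of six common neighbours of $C_0$. It has $6d$ adjacencies with the other $2d-2$ points of $A$, each of which has at most four neighbours in $T$. So at least six of these points have four. They give at least three blocks that contain $C_0$ and have their $B$-half in $T$.

Distinct $B$-halves share at most two points, so their complements in $T$ are disjoint pairs. We conclude:

$(*)$ There are exactly three such blocks, and the complements of their $B$-halves partition $T$.

Write these blocks as $(C_0\cup C_i,P_j\cup P_k)$, where $\{i,j,k\}=\{1,2,3\}$. Apply $(*)$, with $A$ and $B$ exchanged, to $P_k$ and its common neighbours $C_0\cup C_i\cup C_j$. This gives a block $(C_i\cup C_j,\,P_k\cup P_0^k)$ for some pair $P_0^k$.

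A common neighbour of $C_0$ outside $P_j\cup P_k$ already has two neighbours in $C_0\cup C_i$, so it has none in $C_i$. In particular, $P_i$ has no neighbours in $C_i$. A seventh common neighbour of $C_0$ would have no neighbour in the half-block $C_1\cup C_2$, which is impossible. This proves the bound six for all pairs.

The pairs $P_0^j$ and $P_0^k$ are disjoint from $T$. The pair $C_i$ has common neighbours $P_j,P_k,P_0^j,P_0^k$, so $P_0^j=P_0^k$. Call this pair $P_0$. This proves 1, and the two-neighbour property gives the remaining case $i=0$ of 2.

Finally, if a remaining point of $A$ has $n_i$ neighbours in $P_i$, then $n_i+n_j=2$ for all $i\ne j$. So every $n_i=1$, and likewise for $B$. ∎

**Lemma 3.3.** *A nonsplit double ten has exactly five blocks. For each block $(A_0,B_0)$, the six points of $A\setminus A_0$ are adjacent to the six different pairs in $B_0$.*

*Proof.* If some pair had six common neighbours, a remaining point in Lemma 3.2 would have at most $4+2<7$ neighbours. So $k(a,a')\le5$, and likewise for pairs in $B$. This gives the second assertion. It also shows that every pair in a half-block has exactly five common neighbours.

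Always $k(a,a')\ge7+7-10=4$, so by (1) exactly 30 pairs in $A$ have $k=5$. The five common neighbours of such a pair have $25>3\cdot8$ adjacencies with the rest of $A$. Hence the pair lies in a block. This block is unique, because two 4-subsets of a 5-set share three points. So there are $30/6=5$ blocks. ∎

**Proof of the first assertion of Theorem A.** For $d=3$, the skewness graph is a perfect matching. Each division of its edges into two triples gives a splitting, so there are ten splittings.

For $d=4$, (1) gives a pair with at least five common neighbours. Five of them have $20>3\cdot 6$ adjacencies with the rest of $A$. So some three points have four common neighbours, and Lemma 3.1 gives a splitting.

For a nonsplit double, (1) and Lemma 3.2 give $(d+2)(d+1)\le6(2d-1)$. This says $(d-1)(d-8)\le0$, so $d\le 8$.

Suppose $d=7$. Since $72>5\cdot13$, some pair has six common neighbours, and Lemma 3.2 applies. Delete the block $(C_0\cup C_1,P_2\cup P_3)$. What remains is a nonsplit double ten with block $(C_2\cup C_3,P_0\cup P_1)$. By Lemma 3.3, one of its points outside this block is adjacent to both points of $P_0$. This contradicts Lemma 3.2(3). ∎

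## 4. The split doubles on $X$

The lines of $X$ are the lines of the Hermitian generalized quadrangle $H(3,q^2)$ [2, Proposition 2.3]. This quadrangle is dual to the elliptic quadric in $\mathbb P^5(\mathbb F_q)$ [6, 3.2.3].

From now on, therefore, $V$ is the six-dimensional *elliptic* quadratic space over $\mathbb F_q$, that is, the one of Witt index two. Its points correspond to the lines of $X$, and adjacency corresponds to meeting. Its orthogonal group has order $2g$.

A *conic* $C$ is the set of $q+1$ points in a three-dimensional subspace $\pi$ on which $Q$ defines a smooth conic. We use the following facts from [1].

- **(X1)** Two nonadjacent points have $q^2+1$ common neighbours (Corollary 3.2.4).
- **(X2)** The points of $\pi^\perp$ form a conic $C^\perp$, and the quadric configurations are the pairs $\{C,C^\perp\}$. There are $q^4(q^2+1)(q^3+1)$ conics (Theorem 5.0.4 and Corollary 5.1.3).
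- **(X3)** Every point outside $C\cup C^\perp$ has exactly two neighbours in $C\cup C^\perp$. Indeed, a quadric configuration is a quadric section of $X$ (Proposition 5.0.2), so it has intersection number two with each line.

Call conics $C,C'$ *compatible* if no point of $C$ is orthogonal to a point of $C'$, and the same holds for $C^\perp,C'^\perp$. By (X3), the split doubles are exactly the pairs $\{C\cup C',\,C^\perp\cup C'^\perp\}$ with $C,C'$ compatible.

Write $\bar z=z^q$. Let $N$ and $\operatorname{Tr}$ be the norm and trace of $\mathbb F_{q^2}/\mathbb F_q$, and let $\mu=\ker N$. Fix $\iota\ne0$ with $\operatorname{Tr}\iota=0$. Recall that every anisotropic plane (two-dimensional quadratic space without points) is isometric to $(\mathbb F_{q^2},N)$. Its similitudes are the maps $z\mapsto\alpha z$ and $z\mapsto\alpha\bar z$.

Fix $C\subset\pi$. Choose anisotropic planes $E_1\subset\pi$ and $E_2\subset\pi^\perp$. These correspond to external lines of conics, so each can be chosen in $(q^2-q)/2$ ways. Since $V$ is elliptic, $E_3=(E_1+E_2)^\perp$ is anisotropic. After scaling $Q$, we can identify each $E_i$ with $\mathbb F_{q^2}$ so that
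$$Q=N(z_1)+N(z_2)-N(z_3),\qquad C=T\cdot(1,0,1),\qquad C^\perp=T\cdot(0,\iota,\iota).$$
Here $T$ is the group of maps $(z_1,z_2,z_3)\mapsto(zz_1,zz_2,z_3)$ with $z\in\mu$.

Given $E_1$ and $E_2$, there are exactly two possibilities for $T$, exchanged by replacing $z_2$ with $\bar z_2$. Call $(E_1,E_2,T)$ a *frame*. The conic $C$ has $(q^2-q)^2/2$ frames.

**Proposition 4.1.** *The conics compatible with $C$ are exactly the orbits $T\cdot(\alpha,\beta,\delta)$, taken over all frames and all points $(\alpha,\beta,\delta)$ such that $\delta\neq0$ and*
$$\operatorname{Tr}(\alpha z)\ne\operatorname{Tr}\delta\quad\text{for all }z\in\mu.\tag{2}$$
*Such a conic arises from exactly one frame if $\alpha\ne0$, and from exactly two if $\alpha=0$.*

*Proof.* Condition (2) says that the point is orthogonal to no point of $C$. It forces $N(\alpha)\ne N(\delta)$, so $\beta\ne0$. The orbit is the conic $C'$ in the subspace
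$$\{(\alpha z,\beta z,r\delta):z\in\mathbb F_{q^2},\ r\in\mathbb F_q\}.$$
Its orthogonal conic is $T\cdot\iota(-\bar\beta,\bar\alpha,\delta)$. The pairings of the latter with $C^\perp$ are $N(\iota)(\operatorname{Tr}(\bar\alpha z)-\operatorname{Tr}\delta)$ for $z\in\mu$, and these are nonzero. So $C'$ is compatible with $C$.

Conversely, let $C'\subset\pi'$ be compatible with $C$. Regard both conics as copies of $\mathbb P^1$. Then $\langle s,t\rangle=0$ defines a curve $Z\subset\mathbb P^1\times\mathbb P^1$ of bidegree $(2,2)$ with no $\mathbb F_q$-point.

Every geometrically irreducible $\mathbb F_q$-curve of bidegree at most $(2,2)$ has an $\mathbb F_q$-point. Indeed, it is either smooth of genus at most one, or it has a unique singular point. So Frobenius fixes no component of $Z$. This leaves two cases.

- $Z$ consists of two conjugate graphs of isomorphisms, which meet in two conjugate points.
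- $Z$ consists of two conjugate fibres of each projection.

In either case $Z$ is singular at two points $(s,t)$ and $(\bar s,\bar t)$ with $s\ne\bar s$ and $t\ne\bar t$. Its whole singular locus projects onto $\{s,\bar s\}$ and $\{t,\bar t\}$.

These two pairs span anisotropic planes $E\subset\pi$ and $E'\subset\pi'$ defined over $\mathbb F_q$. Write $\pi=E\perp\mathbb F_qu$ and $\pi'=E'\perp\mathbb F_qu'$. Singularity at $(s,t)$ says that $t$ is orthogonal to the tangent line $\operatorname{span}(s,u)$, and that $s$ is orthogonal to $\operatorname{span}(t,u')$.

Hence $E'\perp u$ and $E\perp u'$. Moreover, the orthogonal projection $p:E'\to E$ sends $t$ to a multiple of $s$. So $p$ is zero or a similitude, say $Q(p(w))=\kappa Q(w)$. Put $\varphi(w)=w-p(w)$. Then $\varphi(E')$ is orthogonal to $E,u,u'$, and $Q(\varphi(w))=(1-\kappa)Q(w)$.

Suppose $\kappa=1$. Scale $Q$ so that $Q(u)=-1$, and put $\nu=-Q(u')$ and $c=\langle u,u'\rangle$. The pairings between $C$ and $C'$ are then $\operatorname{Tr}z+c$, for all $z$ of norm $\nu$. None vanishes, so $x^2+cx+\nu$ has two distinct roots in $\mathbb F_q$.

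Thus $U=\operatorname{span}(u,u')$ is a hyperbolic plane. So is $(E+U)^\perp$, because $V$ is elliptic. Its totally singular subspace $\varphi(E')$ is contained in one of its points. That point lies in $C^\perp\cap C'^\perp$, contradicting compatibility.

Therefore $\kappa\ne1$. Take $E_1=E$ and $E_2=\varphi(E')$, so that $u'\in E_3$. The plane $E'$ is the graph of a map $E_2\to E_1$ which is zero or a similitude. A similitude is $\mathbb F_{q^2}$-linear for exactly one of the two choices of $T$, and the zero map is linear for both. For such a choice, $C'$ is an orbit of the stated form.

Finally, for any presentation of $C'$ as in the statement, the singular locus of $Z$ recovers $E_1$ and $E'=\{(\alpha z,\beta z,0)\}$. It therefore recovers $E_2=\varphi(E')$. This proves the last assertion. ∎

**The count.** Fix a frame. By (X3), the points satisfying (2) are the points outside $C$ with two neighbours in $C^\perp$. By (X1), there are $\binom{q+1}2(q^2-q)$ of them.

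There are $(q+1)^2$ points with $\delta=0$. Such a point satisfies (2) exactly when $N(\alpha)/N(\iota)$ is a nonsquare. This holds for none of them if $q$ is even, and for half of them if $q$ is odd.

The group $T$ acts freely on the points with $\delta\neq0$. So the number of orbits in Proposition 4.1 for this frame is
$$n=\tfrac12(q^3-q^2)\quad(q\text{ even}),\qquad n=\tfrac12(q^3-q^2-q-1)\quad(q\text{ odd}).$$
Exactly $q$ of them have $\alpha=0$, one for each $\delta\in\mathbb F_{q^2}^*/\mathbb F_q^*$ of nonzero trace. Hence the number of conics compatible with $C$ is
$$\tfrac12(q^2-q)^2\left(n-\tfrac q2\right)=\tfrac14(q^2-q)^2m(q).$$
A double with a chosen splitting corresponds to four ordered compatible pairs. By (X2), there are exactly $S(q)$ doubles with a chosen splitting.

For $q\ge4$ the splitting is unique: a conic inside $C\cup C'$ shares three points with $C$ or $C'$, and so equals it. For $q=2$ we recover $S(2)/10=36$.

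Let $q=3$. The skewness graph has one part between $C'$ and $C^\perp$ and one between $C$ and $C'^\perp$. Each part is an 8-cycle or two 4-cycles. There are three splittings if the graph consists of four 4-cycles, and one otherwise.

Adjacency in the two parts is given by
$$\operatorname{Tr}(\bar\iota\beta z)=\operatorname{Tr}(\bar\iota\delta),\qquad \operatorname{Tr}(-\iota\bar\beta z)=\operatorname{Tr}(\iota\delta),$$
where $z\in\mu$ is the ratio of the orbit parameters. A part consists of two 4-cycles exactly when the two solutions $z$ are negatives of each other. For both parts this means $\delta\in\mathbb F_3$.

Take $\delta=1$. Then (2) forces $\alpha=0$, because $1$ and $1+\sqrt{-1}$ have trace $2$ and norms $1$ and $2$. So there is one such orbit for each of the 18 frames, which gives 9 conics $C'$ for each $C$. These account for $22680\cdot9/4=51030$ splittings of $17010$ doubles. The number of doubles is
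$$S(3)-2\cdot17010=561330-34020=527310.$$
This proves all the split counts in Theorem B.

## 5. Nonsplit double tens for $q=4$

By (X2), there are $25q^4(q^2+1)(q^3+1)=g/144$ ordered pairs $(A_0,B_0)$ consisting of four points of a conic $C$ and four points of $C^\perp$. We will show that each is a block of exactly 240 ordered nonsplit doubles $(A,B)$. By Lemma 3.3, the number of nonsplit double tens is then
$$\frac12\cdot\frac g{144}\cdot\frac{240}5=\frac g6.$$

**Coordinates.** Let $a_\infty\in C$ and $b_\infty\in C^\perp$ be the omitted points. Extend each to a hyperbolic pair on its conic. The orthogonal complement of these two pairs is an anisotropic plane containing a nonzero vector of $\pi$. We obtain coordinates $(x,\hat x,y,\hat y,n,m)$ in which
$$Q=x\hat x+y\hat y+n^2+nm+\omega m^2,$$
$$A_0=\{a(s)=(1,s^2,0,0,s,0)\},\qquad B_0=\{b(t)=(0,0,1,t^2,t,0)\}\qquad(s,t\in\mathbb F_4),$$
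and $a_\infty=(0,1,0,0,0,0)$, $b_\infty=(0,0,0,1,0,0)$.

Let $(A,B)$ have this block, and call its other twelve points *outer*. An outer point has two neighbours in the block, so by (X3) it is adjacent to neither $a_\infty$ nor $b_\infty$. Thus $x,y\ne0$.

Its pairings with $a(s)$ and $b(t)$ are $xs^2+ms+\hat x$ and $yt^2+mt+\hat y$. One of these has two distinct roots, so $m\ne0$. Scale so that $m=1$, and write the point as $v=[x,y;\xi,\eta;n]$, where $\xi=x\hat x$ and $\eta=y\hat y$. Then
$$n^2+n=\omega+\xi+\eta,\qquad x\langle v,a(s)\rangle=\operatorname{tr}(xs)+\xi,\qquad y\langle v,b(t)\rangle=\operatorname{tr}(yt)+\eta,$$
$$\langle v,v'\rangle=\frac x{x'}\xi'+\frac{x'}x\xi+\frac y{y'}\eta'+\frac{y'}y\eta+n+n'.\tag{3}$$
Lemma 3.3 now gives:

$(\dagger)$ On the outer points of $A$, we have $\xi\notin\mathbb F_2$, and $(y,\eta)$ takes each value in $\mathbb F_4^*\times\mathbb F_2$ once. On the outer points of $B$, we have $\eta\notin\mathbb F_2$, and $(x,\xi)$ takes each value in $\mathbb F_4^*\times\mathbb F_2$ once.

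**Step 1: an isometry exchanges the two outer sets.** Label the outer points $v_i\in A$ and $w_i\in B$ so that $v_i\perp w_j$ exactly when $i\ne j$. Up to scalars, they form dual bases of $V$.

An outer point $v$ is orthogonal to exactly one point of $\operatorname{span}(a_\infty,b_\infty)$, namely $c_v=ya_\infty+xb_\infty$. This point depends only on the *slope* $x/y$, so there are three possibilities. Let $c$ be one of them.

If $c$ were orthogonal to $v_i,v_j,w_k$ with $i,j,k$ distinct, then $v_i$ and $v_j$ would lie in the maximal totally singular subspace $\operatorname{span}(c,w_k)$, and would be adjacent. If $c$ were orthogonal to four $v_i$, it would be a third point in the span of two $w_j$. Both are impossible, as are the symmetric situations.

So $c$ has at most four outer neighbours, and if it has four they are of the form $v_i,v_j,w_i,w_j$. As there are twelve outer points, this holds for all three choices of $c$. Moreover $w_j\in\operatorname{span}(v_i,c)$, since these three points are pairwise orthogonal.

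Thus the outer points of $B$ are $\tilde v=v+\lambda_vc_v$, where $v$ runs over the outer points of $A$ and $\lambda_v\neq 0$. If $v,v'$ have different slopes, then $v\perp\tilde v'$, so
$$\langle v,v'\rangle=\lambda_{v'}(xy'+x'y).\tag{4}$$
By symmetry, all $\lambda_v$ have a common value $\lambda$. Hence
$$\tilde v=[x,y;\ \xi+\lambda xy,\ \eta+\lambda xy;\ n],$$
and $(\dagger)$ gives $\lambda xy\notin\mathbb F_2$. The linear map $v\mapsto v+\lambda(ya_\infty+xb_\infty)$ is an isometry of $V$.

**Step 2: normalization.** On the six outer points of $A$, each of $x$, $y$ and $x/y$ takes every value twice. View the pairs $(x,y)$ as a multiset in the affine plane $(\mathbb F_4^*)^2\cong\mathbb F_3^2$.

Sum the multiplicities over the four lines through an element of multiplicity $r$. The total is $6+3r$, so the line $xy=\text{const}$ through it has total multiplicity $3r$. The multiset is therefore a sum of two such lines, possibly equal.

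A *marked triple* is a set of three outer points of $A$ with equal $xy$ and distinct $y$. There are eight marked triples if the two lines coincide, and two otherwise.

The following isometries preserve $(A_0,B_0)$:

- $(x,\hat x)\mapsto(\alpha x,\hat x/\alpha)$, for $\alpha\in\mathbb F_4^*$;
- $(\hat x,n)\mapsto(\hat x+\beta^2x+\beta m,\ n+\beta x)$, for $\beta\in\mathbb F_4$, which adds $\operatorname{tr}(\beta x)$ to $\xi$;
- the analogous maps that add $\operatorname{tr}(\beta y)$ to $\eta$.

They generate a group of order 48. Exactly one element of this group makes a given marked triple *normalized*, meaning that $xy=1$ and that $\xi$ and $\eta$ are constant on it.

For a normalized triple, (3) and (4) give $\xi+\eta+n+n'=\lambda$ for each of its three pairs. Adding these equations shows that $\lambda=\xi+\eta$, and then $n$ is constant. So the triple and its image are
$$v_y=[1/y,y;\xi,\eta;n],\qquad \tilde v_y=[1/y,y;\eta,\xi;n]\qquad(y\in\mathbb F_4^*).$$
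There are eight choices of $(\xi,\eta,n)$.

**Step 3: the other three points.** They have the form $v'=[\theta/y',y';\xi',\eta';n']$ with a common $\theta$. Since $\lambda\theta\notin\mathbb F_2$, we have $\theta\in\{1,\lambda\}$. By $(\dagger)$,
$$\eta'=\eta+1,\qquad \xi'=\eta+1+\lambda\theta.$$
Put $\gamma=1$ if $\theta=1$, and $\gamma=\xi$ if $\theta=\lambda$. With $\rho=y/(\theta y')$, formula (3) becomes
$$\langle v',\tilde v_y\rangle=\gamma(\rho+\rho^{-1})+n+n'.$$
The slopes agree exactly when $\rho=1$. The pairing must vanish for $\rho\ne1$, so $n'=n+\gamma$.

Conversely, take any of the $8\cdot2$ choices of $(\xi,\eta,n,\theta)$. The vectors $v'$ are singular because $\lambda\theta=\lambda+\operatorname{tr}\gamma$, and $(\dagger)$ holds. By (3) and the last display, $v\perp\tilde v'$ whenever two of the six points have different slopes. In that case $\langle v,v'\rangle=\lambda(xy'+x'y)\ne0$. For distinct points of equal slope, $\langle v,v'\rangle=\langle v,\tilde v'\rangle=\gamma\ne0$. Also $v\perp\tilde v$.

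So each choice gives a double ten. Its skewness graph is connected by $(\dagger)$, exactly as in Section 2. The number of ordered nonsplit doubles with block $(A_0,B_0)$ is therefore
$$\frac{48\cdot8}{8}+\frac{48\cdot8}{2}=240,$$
as claimed. ∎

## 6. Nonsplit double twelves for $q=5$

In formulas with three indices, $\{i,j,k\}=\{1,2,3\}$. All signs are independent. A star denotes the dual basis with respect to $\langle\ ,\ \rangle$.

**Proposition 6.1.** *Let $q$ be odd and let $(A,B)$ be a nonsplit double twelve in $V$. There are a basis $e_1,e_2,e_3,f_1,f_2,f_3$ and nonzero scalars $p_{ij}$ such that $A=\bigcup A_i$ and $B=\bigcup B_i$, where*
$$A_i=\{e_i\pm p_{ij}f_j\pm p_{ik}f_k\},\qquad B_i=\{f_i^*\pm p_{ji}e_j^*\pm p_{ki}e_k^*\}.\tag{5}$$
*For any such basis, the planes $\operatorname{span}(e_i,f_i)$ are mutually orthogonal.*

*Proof.* Since $56>5\cdot11$, equation (1) gives a pair with six common neighbours. Take $C_r,P_r$ $(0\le r\le3)$ as in Lemma 3.2. The remaining points form a block $(A_3,B_3)$.

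The four projective lines spanned by the $C_r$ meet pairwise, and no three are coplanar. So their spans contain a common nonzero vector $o$. It is nonsingular because the $C_r$ are disjoint. Similarly the $P_r$ give a vector $o'$.

The vector $o$ is orthogonal to every $P_r$, and $o'$ to every $C_r$. In particular $o\perp o'$. Put $W=\{o,o'\}^\perp$. Then
$$C_r=\{o\pm u_r\},\qquad P_r=\{o'\pm u_r'\}$$
with $u_r,u_r'\in W$. Here $\langle u_r,u_s'\rangle=0$ for $r\ne s$, and $\kappa_r=\langle u_r,u'_r\rangle\ne0$. So both families are bases of $W$.

Each $x\in A_3$ has exactly one neighbour in each $P_r$. We can therefore scale it so that $\langle x,o'\rangle=1$, and then $\chi_r(x)=\langle x,u_r'\rangle=\pm1$. Each $\chi_r$ takes each sign twice on $A_3$.

Up to sign there are three such functions on a four-element set. Together with the constant function they are linearly independent. Since $A_3$ spans a space of dimension three, at most two of them occur among the $\chi_r$. None occurs three times, since no pair has seven common neighbours. After renumbering, $\chi_0=\pm\chi_1$ and $\chi_2=\pm\chi_3$.

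Every linear function on these four vectors is a combination of $1,\chi_0,\chi_2$. So $A_3=\{e_3\pm v_1\pm v_2\}$, where:

- $e_3\perp W$ and $\langle e_3,o'\rangle=1$;
- $v_1$ and $v_2$ are orthogonal to $o'$;
- $v_1$ pairs to $\pm1$ with $u_0',u_1'$ and to $0$ with $u_2',u_3'$, and the reverse holds for $v_2$.

Likewise $B_3=\{e'\pm v_1'\pm v_2'\}$, with $e'\perp W$ and $\langle e',o\rangle=1$, for a possibly different partition of $\{0,1,2,3\}$.

The spans of $A_3$ and $B_3$ are orthogonal. Each of the pairs $o',e'$ and $o,e_3$ spans $W^\perp$. Hence $v_1,v_2,v_1',v_2'\in W$. Thus $v_1=\pm u_0/\kappa_0\pm u_1/\kappa_1$, and similarly for the others.

Orthogonality now forces the two partitions to agree, and gives $\kappa_0=\pm\kappa_1$ and $\kappa_2=\pm\kappa_3$. After changing signs, we may assume
$$\kappa_0=\kappa_1,\qquad v_1=(u_0+u_1)/\kappa_0,\qquad v_1'=(u_0'-u_1')/\kappa_0,$$
and similarly for $v_2,v_2'$. Set
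$$f_3=o,\quad e_1=\tfrac12(u_0-u_1),\quad f_2=\tfrac12(u_0+u_1),\quad e_2=\tfrac12(u_2-u_3),\quad f_1=\tfrac12(u_2+u_3).$$
Then $e_3^*=o'$, $f_3^*=e'$, $e_1^*=v_1'$ and $e_2^*=v_2'$. Formula (5) holds with $p_{32}=2/\kappa_0$, $p_{31}=2/\kappa_2$ and all other $p_{ij}=1$.

For the last assertion, note that $Q$ vanishes for all sign choices in (5). So the three summands of each vector are mutually orthogonal. This shows that $f_i$ is orthogonal to the other two planes, and that $e_i^*\in\operatorname{span}(e_i,f_i)$.

The vector $f_i$ is nonsingular, since it lies in the span of two points of $A$ and differs from both. As $e_i^*\perp f_i$, the vectors $e_i^*$ and $f_i$ span the $i$-th plane. Both are orthogonal to the other two planes. ∎

Call such a basis *adapted*. In (5), each point of $A_i$ is orthogonal to all of $B_i$ and to two points of each other $B_j$. Two points of $A_i$ that differ in one sign have six common neighbours. Points in different $A_i$ have five, and hence have a common non-neighbour. This has two consequences.

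First, any double of the form (5) has a connected skewness graph, so it is nonsplit.

Second, the double determines the sets $A_i$ up to order. These determine $f_k$ up to a scalar, through $\operatorname{span}A_i\cap\operatorname{span}A_j$. They then determine $e_i$ up to a scalar, as the third diagonal point of the quadrangle $A_i$. Any rescaling of an adapted basis is adapted. So an ordered nonsplit double twelve has exactly $6(q-1)^6$ adapted bases.

**The equations.** Let $q=5$. Put
$$\alpha_i=\langle e_i,e_i\rangle,\quad\beta_i=\langle f_i,f_i\rangle,\quad\gamma_i=\langle e_i,f_i\rangle,\quad\Delta_i=\alpha_i\beta_i-\gamma_i^2\ne0,$$
$$h_i=\frac{\alpha_i\beta_i}{\Delta_i},\qquad t_i=h_i-1=\frac{\gamma_i^2}{\Delta_i},\qquad F_{ij}=-\frac{p_{ij}^2\beta_i\beta_j}{\Delta_i}.$$
The sets $A_i$ and $B_i$ each consist of pairwise nonadjacent points exactly when all $\alpha_i,\beta_i$ are nonzero and
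$$h_i=F_{ij}+F_{ik}=F_{ji}+F_{ki}.\tag{6}$$
The form is elliptic exactly when $-\Delta_1\Delta_2\Delta_3$ is a nonsquare. This element has the same square class as $F_{12}F_{23}F_{31}$ and as $F_{21}F_{32}F_{13}$.

The pairings between $A_i$ and $A_j$ are $\pm p_{ji}\gamma_i\pm p_{ij}\gamma_j\pm p_{ik}p_{jk}\beta_k$. The squares of the three terms are proportional to
$$(F_{ji}t_i,\ \ F_{ij}t_j,\ \ -F_{ik}F_{jk}).$$
For $B_i$ and $B_j$ we get the same triple with $F$ transposed.

In $\mathbb F_5$, with $z\ne0$, all the sums $\pm x\pm y\pm z$ are nonzero exactly when $(x^2,y^2)$ is one of $(z^2,z^2)$, $(0,0)$, $(-z^2,0)$, $(0,-z^2)$. So the remaining nonadjacency conditions are:

- **(a)** If $t_it_j\ne0$, then $F_{ji}t_i=F_{ij}t_j=-F_{ik}F_{jk}$ and $F_{ij}t_i=F_{ji}t_j=-F_{ki}F_{kj}$.
- **(b)** If $t_i\ne0=t_j$, then $F_{ji}t_i=F_{ik}F_{jk}$ and $F_{ij}t_i=F_{ki}F_{kj}$.

**The solutions.** By (6), the differences $F_{12}-F_{21}$, $F_{23}-F_{32}$ and $F_{31}-F_{13}$ have a common value $c$. In case (a), we have $F_{ji}=\pm F_{ij}$ and $t_j=\pm t_i$, with the same sign. Let $r$ be the number of nonzero $t_i$.

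*Case $r=3$.* If $c\ne0$, then $F_{12}=c/2=-F_{13}$, so $h_1=0$, which is impossible. So $F$ is symmetric and the $t_i$ are equal. All $F_{ij}$ then have one value $x$, and (a) gives $2x-1=-x$. Thus $x=2$.

*Case $r=2$, say $t_3=0$.* If $F_{21}=-F_{12}$, then $h_1+h_2=2$, whereas (6) gives $h_1+h_2=h_3=1$. If $F_{21}=F_{12}$, then $F$ is symmetric and $F_{13}=F_{23}$. Now (b) gives $t_1=F_{12}$, so $F_{13}=1$ and $h_3=2$. Both alternatives are contradictory.

*Case $r=1$, say $t_3\ne0$.* Equation (6) gives $F_{13}=F_{32}$ and $F_{31}=F_{23}$. Then (b) gives $t_3=F_{12}=F_{21}$; call this value $x$. The other four entries equal $1-x$, so $x=1-2x$. Thus $F_{12}=F_{21}=2$, and the other entries equal $4$.

*Case $r=0$.* Here $F_{12}=F_{23}=F_{31}=x$, and the other entries equal $1-x$. Ellipticity requires both values to be nonsquares, so $x=3$.

We obtain five matrices $F$: one with $r=0$, three with $r=1$ and one with $r=3$. Each satisfies all the conditions and is symmetric. In each, every nonzero $t_i$ is a nonsquare.

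**The count.** Fix one of these $F$. Since $p_{ij}^2=-F_{ij}\Delta_i/(\beta_i\beta_j)$ must be a square, the $\Delta_i$ have a common square class. By ellipticity they are nonsquares, which leaves $2^3$ choices.

The square classes of the products $\beta_i\beta_j$ are then prescribed. These prescriptions are consistent because $F_{12}F_{23}F_{31}$ is a nonsquare. This leaves $2\cdot2^3$ choices for the $\beta_i$. The $\alpha_i$ and $p_{ij}^2$ are now determined, and the equations $\gamma_i^2=t_i\Delta_i$ have $2^r$ solutions.

So there are $2^7(1+3\cdot2+8)=1920$ choices of Gram matrix and $(p_{ij}^2)$. Each Gram matrix is realized by $|O(V)|=2g$ bases. The number of nonsplit double twelves is
$$\frac12\cdot\frac{1920\cdot2g}{6\cdot4^6}=\frac{5g}{64}.$$
One example is $p_{ij}=\beta_i=1$, $\alpha_i=-2$, $\gamma_i=0$. ∎

## 7. Nonsplit double sixteens for $q=7$

Let $(A,B)$ be a nonsplit double sixteen. By (1) and Lemma 3.2, every pair in $A$ or in $B$ has exactly six common neighbours and lies in three blocks. So there are $120\cdot3/6=60$ blocks.

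Delete a block $(A_4,B_4)$, and choose an adapted basis for the remaining nonsplit double twelve. A point $b\in B_4$ has two neighbours in each $A_i$. These must differ in both signs, because the other pairs in $A_i$ already have six common neighbours. Hence
$$\langle b,e_i\rangle=0,\qquad p_{ij}\langle b,f_j\rangle=\pm p_{ik}\langle b,f_k\rangle.$$
In particular, no $\langle b,f_j\rangle$ vanishes. Rescaling the $f_j$, and then the $e_i$, we can make every $p_{ij}^2=1$. Then $B_4=\{f_1^*\pm f_2^*\pm f_3^*\}$. The same argument gives $A_4=\{e_1\pm e_2\pm e_3\}$.

A rescaling preserves the normalization $p_{ij}^2=1$ exactly when its six scalars have equal squares. So each ordered double has $60\cdot6\cdot(6\cdot2^5)=69120$ choices of a block and a normalized adapted basis.

In the notation of Section 6, singularity of the points of $A$ says $\alpha_i+\beta_j+\beta_k=0$ and $\sum\alpha_i=0$. Thus $\sum\beta_i=0$ and $\alpha_i=\beta_i$. The vectors
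$$\varepsilon_{2i-1}=\tfrac12(e_i+f_i),\qquad \varepsilon_{2i}=\tfrac12(e_i-f_i)$$
therefore form an orthogonal basis, and
$$A=\Big\{\sum\pm\varepsilon_a:\text{ an even number of minus signs}\Big\},$$
$$B=\Big\{\sum\pm\varepsilon_a^*:\text{ an odd number of minus signs}\Big\}.$$

Conversely, take any orthogonal basis, put $u_a=\langle\varepsilon_a,\varepsilon_a\rangle$, and define $A,B$ by these formulas. Each element of one set is orthogonal to $\frac12\binom63=10$ elements of the other. The two sets consist of pairwise nonadjacent points exactly when
$$\sum u_a=0,\qquad\sum u_a^{-1}=0,\qquad u_a+u_b\ne0\quad(a\ne b).\tag{7}$$
The first two equations are those of Barth and Nieto [4]. The resulting double is nonsplit: its skewness graph contains the connected skewness graph of (5), and every other vertex is joined to that subgraph.

It remains to solve (7) in $\mathbb F_7^*$. For $c\in\{1,2,4\}$, let $n_c$ be the number of $u_a$ equal to $c$ minus the number equal to $-c$. The last condition of (7) says $|n_1|+|n_2|+|n_4|=6$. The first two say
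$$n_1+2n_2+4n_4\equiv n_1+4n_2+2n_4\equiv0\pmod 7,$$
that is, $n_1\equiv n_2\equiv n_4\pmod7$. These integers differ by at most six, so they are equal.

Hence $u$ is a permutation of $\pm(1,1,2,2,4,4)$, which gives 180 solutions. Each defines an elliptic form, because $-\prod u_a=-1$ is a nonsquare in $\mathbb F_7$. The number of nonsplit double sixteens is therefore
$$\frac12\cdot\frac{180\cdot2g}{69120}=\frac g{384}.$$
This completes the proofs of Theorems A and B. ∎
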